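\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{Between the two sides of the Vassiliev spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\HH{{\mathcal H}}
\newcommand\G{{\mathcal G}}
\newcommand\Poiss{{\mathcal {POISS}}}
\newcommand\Sym{\mathop{\rm Sym}\nolimits}
\def\nbox{\quad$\Box$}
\numberwithin{equation}{section}

\begin{document}
\maketitle \sloppy

{\footnotesize
\begin{abstract}
For odd $d$, the first term of the Vassiliev spectral sequence for long knots in $\R^d$ lies in an angle whose lower side is the bialgebra of chord diagrams. We study the interior of this angle over $\Q$. We prove that the lower side contains an infinite sequence of elements which generate a free Gerstenhaber algebra. For every loop order $g$ we also find all the lines parallel to the lower side that carry primitive classes, together with the order of growth on each of them: there are exactly $g$ such lines, and the growth is of degree $g-1$ in the number of legs. For odd $d\ge5$ it follows that the rank of the $n$-th homotopy group of the space of long knots is at least exponential in $n$, for all large $n$. The classes are detected by winding numbers of the faces of plane graphs.
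\end{abstract}
}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Long knots and Hochschild homology}
Throughout the paper $d\ge3$ is odd and the coefficients are rational. Let $Emb$ be the space of long knots in $\R^d$, and let $Emb^+$ be the homotopy fiber of its inclusion in the space of long immersions. By a theorem of D.~Sinha~\cite{Si}, $Emb^+\simeq Emb\times\Omega^2S^{d-1}$.

Denote by $HH$ the Hochschild homology of the operad $\Poiss$ of Poisson algebras. It is a Gerstenhaber algebra. For $d\ge5$ it is the homology of $Emb^+$, see~\cite{LTV}, and its bracket corresponds to the Browder bracket of this double loop space, see~\cite{ST}. Removing the two generators that come from $\Omega^2S^{d-1}$, one obtains the first term of the homological Vassiliev spectral sequence for $Emb$, see~\cite{T1}. Over $\Q$ this spectral sequence degenerates at the first term, for $d=3$ as well~\cite{Mo}.

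The space $HH$ is bigraded by the complexity $i$ and the number of points $j$. For $i>0$ it lies in the angle $i+1\le j\le 2i$. We call the part where $2i-j=k$ the {\it $k$-th line}. A class of complexity $i$ on the $k$-th line has homological degree
\begin{equation}\label{degree}
(d-3)i+k.
\end{equation}
The line $k=0$ is the lower side of the angle. It is the bialgebra of chord diagrams~\cite{BN}. V.~Turchin~\cite{T1} computed the other side, $j=i+1$, and showed that it contributes nothing to the Vassiliev spectral sequence. Our subject is what lies between the two sides.

As an algebra $HH$ is freely generated by its primitive part $\HH$. This space splits further by the {\it loop order} $g$ and the {\it number of legs}, or Hodge degree, $s$, see~\cite{T2,AT}:
$$
\HH=\bigoplus_{g,s,k}\HH^k_{g,s},\qquad i=g+s-1.
$$
The two generators coming from $\Omega^2S^{d-1}$ have complexities 1 and 2. For $d\ge5$ the rest of $\HH$ is $\pi_*(Emb)\otimes\Q$.

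\subsection{Main results}
Little is known about $\HH$ away from the lower side. It has been computed for $g\le2$, see~\cite{AT,CCTW}, and by machine in small complexities. Euler characteristics show that it is large~\cite{T2}, even superexponentially large in the complexity~\cite{Bo}, but they do not say on which lines the classes lie. More classes come from the spectral sequences of~\cite{KWZ}. Non-zero brackets were found in~\cite{Sa,TW1} by bracketing with the classes of $\Omega^2S^{d-1}$. For even $d$, the theorems of T.~Willwacher~\cite{W1} and F.~Brown~\cite{Br} give an exponentially large family of classes in known bidegrees. To our knowledge no such family was known for odd $d$, and it was not known whether every line carries a primitive class.

The bracket of $k+1$ elements of the lower side lies on the $k$-th line. Our first result says that, for suitable elements, these brackets satisfy no relations other than the formal ones.

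\begin{theorem}\label{tA}
The bialgebra of chord diagrams contains primitive elements $x_1,x_2,\dots$, where $x_a$ has complexity $6a+3$ and loop order $2$, that generate a free Gerstenhaber subalgebra of $HH$. \nbox
\end{theorem}

The element $x_a$ is the theta graph with $2a+1$, $2a$ and $2a+1$ legs on its three edges. For $d\ge5$ the theorem says that $H_*(Emb^+)$ contains the homology of the free double loop space on an infinite wedge of spheres. It may be compared with the theorem of R.~Budney~\cite{Bu} that the space of long knots in $\R^3$ is free over the operad of little squares.

The second result describes each loop order.

\begin{theorem}\label{tB}
Let $g\ge1$.

{\rm (i)} $\HH^k_{g,s}=0$ for $k\ge g$, and $\dim\HH^k_{g,s}=O(s^{g-1})$ for all $k$.

{\rm (ii)} For every $k=0,1,\dots,g-1$ there is $c>0$ such that
$$
\dim\HH^k_{g,s}\ge c\,s^{g-1}
$$
for all sufficiently large $s\equiv k\pmod 2$. \nbox
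\end{theorem}

Part (i) follows from known results, and we recall the argument. For $k=0$, lower bounds of this type go back to O.~Dasbach~\cite{Da}. The new assertion is that both estimates in (i) are sharp for all $g$ and $k$. In particular, the primitive part of every line grows faster than any polynomial.

The third result follows from the proof of Theorem~\ref{tA}.

\begin{theorem}\label{tC}
{\rm (i)} If $0\le r\le k$ and $i\ge 9k+6r+20$, then the part of $\HH$ of complexity $i$ on the $k$-th line has dimension at least $\binom kr$.

{\rm (ii)} Let $d\ge5$. Then $\pi_n(Emb)\otimes\Q\ne0$ for every $n\ge(9d-16)(d-3)$, and
$$
\dim\,\pi_n(Emb)\otimes\Q\ \ge\ 2^{\,n/(12d)}
$$
for every sufficiently large $n$. \nbox
\end{theorem}

A threshold quadratic in $d$ cannot be avoided. Indeed, by~\cite{T1} the classes of $Emb$ have $k\le i-2$, so by~\eqref{degree} there are none in degree $(d-3)^2-1$.

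\medskip

The method is as follows. A primitive class is represented by a sum of graphs. We draw each graph in the plane in all possible ways. This turns a cycle on the $k$-th line into a $k$-dimensional cycle in a space of plane graphs, on which we evaluate products of winding numbers of the faces. For $k=0$ this is the planar part of D.~Bar-Natan's map to marked surfaces~\cite{BN}. The comparison of ordinary and ribbon graph complexes goes back to M.~Kontsevich~\cite{K1}, see also~\cite{CV}. The evaluation on iterated brackets is modelled on the familiar pairing between Lie words and the cohomology of configuration spaces, {\it cf.}~\cite{T1}.

We prove nothing for even $d$ or in finite characteristic. For $d=3$ our results concern the spectral sequence only. We do not show that the classes are realized in the space of classical knots.

\subsection{Plan of the paper}
Part~\ref{p1} recalls the graph complex that computes $\HH$ and proves Theorem~\ref{tB}(i). Nothing in it is essentially new. Part~\ref{p2} constructs the cocycles and evaluates them on iterated brackets. Part~\ref{p3} proves Theorems~\ref{tA}, \ref{tB}(ii) and~\ref{tC}. The Appendix contains an elementary rank estimate.

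\part{Hairy graphs}\label{p1}
In Section~\ref{s1} we describe the complex. In Section~\ref{s2} we compare its bracket with the bracket of $HH$. Section~\ref{s3} contains the upper bounds.

\section{The complex}\label{s1}
A {\it hairy graph} is a finite connected graph with $s\ge1$ univalent vertices, whose other vertices, called {\it inner}, have valence at least 3. The edge at a univalent vertex is called a {\it leg}. The loop order $g$ is the first Betti number, and we put
$$
k=\sum_{v\text{ inner}}({\rm val}(v)-3).
$$
An {\it orientation} is an ordering of all the vertices together with a direction on each edge. An odd permutation of the vertices, or the reversal of one edge, changes the sign. Consequently a graph with two legs at the same inner vertex is zero, and we omit such graphs from now on.

The differential $\delta$ is the sum of all the ways to split an inner vertex into two inner vertices joined by an edge. It preserves $g$ and $s$ and lowers $k$ by one. The homology of this complex is $\HH=\bigoplus\HH^k_{g,s}$.

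Graphs with $k=0$ will be called {\it trivalent}. They are cycles. An orientation of such a graph amounts to a cyclic order at each inner vertex, up to an even number of reversals. Thus $\bigoplus\HH^0_{g,s}$ is the space of connected Jacobi diagrams, which is the primitive part of the bialgebra of chord diagrams~\cite{BN}.

Let $\G$ be Kontsevich's operad of graphs with numbered external vertices and with inner vertices of valence at least 3. There is a quasi-isomorphism $\Poiss\to\G$, see~\cite{K2,LV}. So the Gerstenhaber algebra $HH$ is also the Hochschild homology of $\G$. A disjoint union of hairy graphs with $s$ legs in total defines an element of $\G(s)$: one numbers the univalent vertices and antisymmetrizes.

\begin{statement}\label{st1}
{\rm \cite{T2,AT}} This construction induces an isomorphism $\Sym(\HH)\simeq HH$. It sends $\HH^k_{g,s}$ to the $k$-th line, in complexity $g+s-1$. For $d\ge5$ the space $\HH$, graded by~\eqref{degree}, is isomorphic to $\pi_*(Emb^+)\otimes\Q$. \nbox
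\end{statement}

\section{The bracket}\label{s2}
Let $A$ and $B$ be hairy graphs. Denote by $A\triangleleft B$ the sum of all the ways to glue a univalent vertex $u$ of $B$ to an inner vertex of $A$. To orient a summand, bring $u$ to the first place in $B$. Then list the vertices of $A$, followed by the vertices of $B$ other than $u$. Let $|A|$ be the number of vertices of $A$ minus one, so that $|A|\equiv k+1\pmod2$. The formula
\begin{equation}\label{bracket}
[A,B]=A\triangleleft B-(-1)^{|A||B|}B\triangleleft A
\end{equation}
is the standard graded Lie bracket of hairy graphs. It is compatible with $\delta$, see~\cite{TW1,W2}. It is also the leading term of the bracket of $HH$, {\it cf.}~\cite{W2}. We need this fact in the following form.

\begin{proposition}\label{p21}
Suppose that some elements of $\HH$, each homogeneous in $g$, $s$ and $k$, freely generate a graded Lie algebra under~\eqref{bracket}. Then they freely generate a Gerstenhaber subalgebra of $HH$. \nbox
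\end{proposition}

\noindent{\bf Proof:} The Eulerian idempotents $e_r$ split the Hochschild complex of $\G$, and the $r$-th summand of $HH$ is the part of $\Sym(\HH)$ with $r$ legs~\cite{Lo,T2}. On $\G(s)$ the idempotent $e_r$ vanishes for $r>s$, and $e_s$ is the antisymmetrization. So the class of a cycle contained in $\G(s)$ has no component with more than $s$ legs. Its component with $s$ legs is determined by the image of the cycle in the sign coinvariants of $\G(s)$.

The product and the insertion operation of the Hochschild complex descend to the sign coinvariants. There the product of hairy graphs is their disjoint union, and the insertion glues a univalent vertex of one graph to an arbitrary vertex of the other. The terms in which two univalent vertices are glued cancel in the commutator. What remains is~\eqref{bracket}.

Let $L$ be the free graded Lie algebra on the given elements. The free Gerstenhaber algebra on them is $\Sym(L)$. Grade it by the number of legs, each bracket subtracting one. A homogeneous expression of degree $s$ is represented by a cycle in $\G(s)$. By the above, its component with $s$ legs is its image under $\Sym(L)\to\Sym(\HH)$, and this map is injective by hypothesis. For an arbitrary non-zero expression, consider its homogeneous part of the highest degree. \nbox

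\section{Upper bounds}\label{s3}
\noindent{\bf Proof of Theorem~\ref{tB}(i):} Let $\mathfrak t(n)$ be the rational homotopy Lie algebra of the configuration space of $n$ points in $\R^d$, with its usual generators $t_{ab}$. By~\cite{LT,T2}, the normalized complex of the cosimplicial vector space $\mathfrak t(\bullet)$ computes $\HH$, and its $s$-th Eulerian summand computes the part with $s$ legs. A Lie word of length $i$ in $\mathfrak t(n)$ has complexity $i$ and lies on the line $k=i+1-n$.

The $s$-th summand is zero for $n<s$. Hence $k\le i+1-s=g$. If $k=g$, then $n=s$ and the class is represented by an antisymmetric cocycle. Such a cocycle is a derivation in each argument. Being normalized, it lies in the free Lie algebra on $t_{1s},\dots,t_{s-1,s}$, and the derivation property in the argument $a<s$ says that it is additive in $t_{as}$. So it is multilinear. This gives $i=s-1$, that is, $g=0$.

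The estimate of the dimension is contained in~\cite{TW2}. For $g=1$ the only graphs are the {\it wheels}, circles with $s$ legs. For $g\ge2$ a hairy graph is obtained from one of finitely many graphs $G$, with all valences at least 3, by attaching legs to the edges and at most one leg to each vertex. Filter by the number of vertices of $G$. The associated graded differential moves a leg from a vertex of $G$ to an adjacent edge. Before we take coinvariants under ${\rm Aut}\,G$, this is the Koszul complex $\Lambda C^0(G)\otimes\Sym C^1(G)$. Its homology is $\Lambda H^0(G)\otimes\Sym H^1(G)$, which has dimension $O(s^{g-1})$ in weight $s$. \nbox

\part{Plane graphs and winding numbers}\label{p2}
In Section~\ref{s4} we map hairy graphs to the cellular chains of a space $X_g$ of plane graphs. In Section~\ref{s5} we define a cohomology class of $X_g$ and find a formula for it on a subcomplex. In Section~\ref{s6} we apply this formula to iterated brackets.

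\section{The space $X_g$ and the map $\rho$}\label{s4}
A {\it planar structure} on a connected graph is a choice of cyclic orders at its vertices for which the thickened graph has genus zero. A graph of loop order $g$ with a planar structure has $g+1$ faces.

\begin{definition}
{\rm A {\it plane graph} of loop order $g\ge1$ is a hairy graph with a single leg, called the {\it root}, together with a planar structure and a numbering of the faces by $0,1,\dots,g$. The root must lie in the face $0$. Loops and multiple edges are allowed.} \nbox
\end{definition}

A plane graph $C$ has no non-trivial automorphisms. Assign to $C$ the product, over its inner vertices $v$, of the associahedra of dimension ${\rm val}(v)-3$. The faces of this polytope correspond to the iterated splittings of vertices that respect the cyclic orders. Gluing the polytopes accordingly, we get a finite cell complex $X_g$. The cell $C$ has dimension $k$.

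We use the standard description of orientations in ribbon graph complexes~\cite{CV,Ig}. An orientation of the graph $C$ is the same as an orientation of the vector space spanned by the inner vertices and the half-edges at these vertices. So it is a product of factors, one for each inner vertex. The factor at $v$ is canonically an orientation of the corresponding associahedron. At a trivalent vertex it is just a sign, which compares the orientation with the cyclic order. With this identification the cellular boundary of $C$ is the sum of its splittings that respect the cyclic orders, with the same signs as in $\delta$.

\medskip

Let $\Gamma$ be an oriented hairy graph of loop order $g$, and choose one of its legs $\ell$ as the root. We define
$$
\rho(\Gamma,\ell)\in C_k(X_g)\otimes\Q[y_0,y_1,\dots,y_g].
$$
If some leg other than $\ell$ starts at a vertex of valence at least 4, we put $\rho(\Gamma,\ell)=0$. Otherwise we erase the other legs one after another. To erase a leg, represent the orientation so that its inner end and its outer end are the last two vertices, in this order, the leg is directed outwards, and the two other edges at its inner end are directed coherently. Then remove the leg and merge these two edges. In the end we get an oriented graph $\Gamma'$ with one leg. Each erased leg leaves a point with a direction on an edge of $\Gamma'$. Put
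\begin{equation}\label{rho}
\rho(\Gamma,\ell)=\sum_C\ C\otimes\prod_{\text{erased legs}}(y_{\rm left}-y_{\rm right}),
\qquad \rho(\Gamma)=\sum_\ell\rho(\Gamma,\ell).
\end{equation}
Here $C$ runs over all the ways to make $\Gamma'$ a plane graph. The indices ``left'' and ``right'' are the numbers of the faces on the two sides of the point.

The two terms of a factor in~\eqref{rho} correspond to the two faces into which the erased leg can be drawn. Their signs are opposite, as are the two cyclic orders at the inner end of the leg.

\begin{lemma}\label{l42}
$\rho$ is a morphism of complexes. \nbox
\end{lemma}

\noindent{\bf Proof:} Fix the root. Call any other leg {\it bad} if it starts at a vertex of valence at least 4.

Suppose there are no bad legs. Then the splittings of $\Gamma$ are those of $\Gamma'$. Contraction of the new edge gives a bijection between splittings of $\Gamma'$ equipped with a planar structure, and planar structures on $\Gamma'$ equipped with a splitting that respects the cyclic order. The bijection preserves the faces, and hence the polynomial in~\eqref{rho}. So $\rho\delta\Gamma=\partial\rho\Gamma$.

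Suppose there is exactly one bad leg, starting at $v$. Then $\rho(\Gamma,\ell)=0$. The only terms of $\delta\Gamma$ not killed by $\rho$ are those in which this leg is split off together with one other half-edge $h$ at $v$. They all give the same oriented graph $\Gamma'$, and the leg contributes the factor $y_{\rm left}-y_{\rm right}$ of the half-edge $h$ directed away from $v$. The sum of these factors around $v$ is zero.

If there are two or more bad legs, they start at different vertices. So each term of $\delta\Gamma$ still has a bad leg. \nbox

\section{Garlands and ladders}\label{s5}
Fix distinct points $z_1,\dots,z_g$ in the open upper half-plane. A plane graph can be drawn in the half-plane so that the root ends at the origin and the face $a$ contains $z_a$, for $a=1,\dots,g$. The face $0$ is then unbounded. The pure braid group $P_g$ acts freely and transitively on the isotopy classes of such drawings. Splittings of vertices lift uniquely to drawings. So the drawings form a principal $P_g$-covering of $X_g$. The winding number of the strands $a$ and $b$ is a homomorphism $P_g\to\Z$, and it defines a class $\omega_{ab}\in H^1(X_g)$. For $1\le n\le g$ put
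$$
\Omega=\omega_{12}\,\omega_{23}\cdots\omega_{n-1,n}\in H^{n-1}(X_g).
$$

\begin{definition}
{\rm A plane graph is an {\it $n$-garland} if the closure of the union of its bounded faces is a disjoint union of $n$ closed discs $D_1,\dots,D_n$, and $D_a$ contains the face $a$. The {\it base point} $v_a$ of $D_a$ is the first point of $D_a$ on the way from the root.} \nbox
\end{definition}

Outside the discs a garland is a forest. The $n$-garlands form a subcomplex of $X_g$. Indeed, a splitting of a vertex is given by two corners at this vertex. The new edge lies inside a disc, on its boundary, or outside the discs, according to whether two, one or none of these corners are in a disc. In each case the discs remain disjoint discs.

\begin{example}\label{exQ}
{\rm The 2-garlands in $X_2$ form a quadrangle $Q$. In two of its vertices the discs stand side by side at two ends of a tripod, in one order or the other. In the two remaining vertices one disc is joined by an edge to a point of the other disc different from its base point. In each of the four edges of $Q$, one disc is joined to the base point of the other, on the left or on the right.

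As we go around $Q$, the disc $D_2$ is successively to the right of $D_1$, above it, to the left of it and below it. So $\omega_{12}$ restricts to a generator of $H^1(Q)$. We denote by $e$ the edge of $Q$ in which $D_2$ is joined to $v_1$ on the left.} \nbox
\end{example}

\begin{definition}
{\rm An $n$-garland is a {\it ladder} if the following conditions hold. The root starts at $v_1$. The only other edges outside the discs are $v_1v_2,\dots,v_{n-1}v_n$. For $a<n$ the vertex $v_a$ has valence 4, and the edge $v_av_{a+1}$ leaves it to the left of $D_a$. All other inner vertices are trivalent.} \nbox
\end{definition}

The cell of a ladder is a cube of dimension $n-1$, with one factor for each of $v_1,\dots,v_{n-1}$. Each factor is naturally identified with $e$. We orient $e$ by $\omega_{12}$, and orient the cube as $e^{n-1}$. Let $\Theta$ be the cellular cochain on $X_g$ that equals 1 on the ladders so oriented, and 0 on all other cells.

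\begin{proposition}\label{p54}
If an $(n-1)$-dimensional cycle $Z$ is a combination of $n$-garlands, then $\langle\Omega,Z\rangle=\Theta(Z)$. \nbox
\end{proposition}

\noindent{\bf Proof:} Let $a<n$. Given an $n$-garland, erase the edges inside $D_a$ and $D_{a+1}$, and shrink each of the other discs to a point. Then remove the dangling edges other than the root, as long as there are any, and smooth the bivalent vertices. The result is a cell of $Q$. This operation respects the incidence of cells. So it defines, on barycentric subdivisions, a map $p_a$ from the complex of $n$-garlands to $Q$.

The same operation can be applied to drawings. It is then equivariant for the homomorphism $P_g\to P_2$ that keeps the strands $a$ and $a+1$. Hence $p_a^*\omega_{12}=\omega_{a,a+1}$, and $\langle\Omega,Z\rangle$ is the degree of the map
$$
p=(p_1,\dots,p_{n-1})\colon Z\to Q^{n-1}.
$$

We compute this degree over the interior of $e^{n-1}$. The image of a cell $C$ can meet this interior only if $p_a(C)=e$ for all $a$. This means that, for every $a<n$, the way from the root to $D_{a+1}$ touches $D_a$ exactly at $v_a$ and continues to the left of $D_a$. All the discs then lie along one path, and $v_1,\dots,v_{n-1}$ have valence at least 4. As $\dim C=n-1$, the cell $C$ is a ladder.

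For a ladder, $p_a$ sends the two facets obtained by splitting $v_a$ to the two ends of $e$. So $p$ maps the cube onto $e^{n-1}$ with degree one. \nbox

\section{Evaluation on iterated brackets}\label{s6}
\begin{definition}
{\rm A {\it letter} is an oriented trivalent hairy graph obtained by attaching legs to the edges of its {\it core}. The core must be a circle, a theta graph, or a 3-connected planar trivalent graph. A {\it position} of a letter is a planar structure on it, legs included, together with a choice of one leg as the root. The {\it sign} of a position is $+1$ if its cyclic orders define the orientation of the letter, and $-1$ otherwise.} \nbox
\end{definition}

By Whitney's theorem, a core other than the circle has exactly two planar structures. They are mirror images of each other, and all their faces are bounded by simple cycles.

Let $\lambda$ be a Lie polynomial of length $n$ in some letters, homogeneous of loop order $g$ and with $s$ legs. It defines a cycle with $k=n-1$, which we also denote by $\lambda$. Expand the Lie polynomial in the free associative algebra on the letters, all of them being odd:
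$$
\lambda=\sum_w c_w\,w.
$$
An {\it arrangement} of a word $w$ consists of a position of each of its $n$ letters and a numbering of their faces, subject to three rules. The $n$ faces that contain the roots get the number $0$. The other $g$ faces are numbered by $1,\dots,g$. For $a\le n$ the face $a$ belongs to the $a$-th letter. The {\it weight} of an arrangement is the product of the signs of the $n$ positions and of the variables $y_f$, one for each non-root leg, $f$ being the face in which the leg lies.

\begin{proposition}\label{p62}
Up to a sign that depends only on $n$ and $s$,
$$
\Theta(\rho\lambda)=\sum_w c_w\sum_{\text{\rm arrangements of }w}\text{\rm weight}.\quad\Box
$$
\end{proposition}

\noindent{\bf Proof:} Expand the brackets by~\eqref{bracket}. Each term consists of $n$ letters, joined into a tree by $n-1$ {\it bridges}. A bridge is a leg of one letter glued to an inner vertex of another one.

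Suppose a term, with some root and some planar structure, contributes a ladder to $\rho\lambda$. The boundary of each disc lies in one core. Different discs are separated by removing one edge, so they lie in different cores. Thus the $n$ discs are the $n$ cores. Let $u_a$ be the letter whose core is $D_a$. The root is the leg of $u_1$ at $v_1$. Since $u_1$ has no other leg at $v_1$, the bridge $v_1v_2$ is the leg of $u_2$ at $v_2$. Continuing in this way, we see that the rooted term has the following form:

\smallskip
($*$) one leg $\ell_a$ is chosen in each letter $u_a$; the leg $\ell_1$ is the root; and for $a<n$ the outer end of $\ell_{a+1}$ is glued to the inner end of $\ell_a$.
\smallskip

For a word $w=u_1\dots u_n$, let $L(w)$ be the sum of the rooted graphs ($*$) over all choices of the legs $\ell_a$. To orient such a graph, bring the outer end of $\ell_a$ to the first place in $u_a$, delete it if $a>1$, and concatenate the $n$ lists of vertices.

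We claim that the rooted terms of $\lambda$ of the form ($*$) add up to $\sum c_wL(w)$. Consider such a term of $A\triangleleft B$. The new bridge is one of the legs $\ell_{a+1}$. Cutting it, we get a term $u_1\dots u_a$ of $A$ and a term $u_{a+1}\dots u_n$ of $B$, both of the form ($*$). Conversely, any two such terms give exactly one term of $A\triangleleft B$ of this form, and the orientations agree. So on these terms $\triangleleft$ is the concatenation of words, and~\eqref{bracket} is the graded commutator. The claim follows by induction on the length.

Now expand the products~\eqref{rho} for $L(w)$, that is, draw each erased leg into one of its two faces. The resulting terms that are ladders correspond exactly to the arrangements of $w$, and the monomials agree. It remains to compare the signs. The orientation of the cube is a product of factors at the inner vertices. The edge $v_av_{a+1}$ always occupies the same corner at $v_a$. Hence, up to a fixed sign, the factor at any inner vertex of a letter only records the cyclic order of the three half-edges of this letter. The product of these factors is the product of the signs of the positions. \nbox

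\medskip

The cochain $\Theta$ need not be a cocycle on the whole of $X_g$. To use Proposition~\ref{p54} we have to extract from $\rho\lambda$ a cycle made of garlands. The variables $y_f$ serve this purpose.

\part{The interior of the angle}\label{p3}
In Section~\ref{s7} we extract the garlands by taking the highest power of $y_0$. This proves Theorems~\ref{tA} and~\ref{tC}. In Section~\ref{s8} we extract them by means of generating functions. This proves Theorem~\ref{tB}(ii).

\section{Free Lie subalgebras}\label{s7}
\begin{definition}
{\rm Let $m\ge2$ be even. A letter is {\it good of type $m$} if its core is not a circle and has a face $F$ with the following properties:

1) the number $N$ of legs attached to the boundary of $F$ is even;

2) there are exactly $m$ other legs, and they are all attached to the same edge;

3) fewer than $N$ legs are attached to the boundary of any other face.} \nbox
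\end{definition}

\begin{example}\label{exgood}
{\rm Take a theta graph with $N_1$, $m$ and $N_2$ legs on its edges, where $N_1,N_2>m$ and $N_1+N_2$ is even. This letter is good of type $m$. Its complexity $N_1+N_2+m+1$ can be any odd number $\ge3m+3$.

Take a tetrahedron with at least 4 legs on each edge of a face $F$, their total number $N$ being even, and with 6 legs on one other edge. This letter is good of type 6. Its complexity $N+8$ can be any even number $\ge20$.} \nbox
\end{example}

\begin{theorem}\label{t73}
Good letters of pairwise different types freely generate a graded Lie subalgebra of $\HH$. \nbox
\end{theorem}

\noindent{\bf Proof:} Let $\lambda=\sum c_ww$ be a non-zero Lie polynomial in these letters. We may assume that it is homogeneous in $g$, in $s$ and in the length $n$. For a word $w=u_1\dots u_n$ put
$$
M(w)=\sum_{a=1}^n\bigl(N(u_a)-1\bigr).
$$
This number depends only on the multidegree of $w$. A free graded Lie algebra over $\Q$ embeds in the free associative algebra, so some $c_w$ are non-zero. Choose a word $w=u_1\dots u_n$ with $c_w\ne0$ for which $M=M(w)$ is maximal. We may then write $\lambda$ using only brackets of multidegrees for which this number is at most $M$. Let $m_a$ be the type of $u_a$, and let $Z$ be the coefficient in $\rho\lambda$ of the monomial
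\begin{equation}\label{monomial}
y_0^M\,y_1^{m_1}\cdots y_n^{m_n}.
\end{equation}
By Lemma~\ref{l42}, $Z$ is a cycle, and it is a boundary if $\lambda$ is a boundary.

{\it The cycle $Z$ consists of garlands.} Consider a term of $\rho\lambda$ built from letters $u'_1,\dots,u'_n$. Its planar structure induces one on each core. Let $S$ be the set of the letters whose cores border the face $0$. For $u'\in S$ this face lies in one face $F'(u')$ of the core of $u'$. The boundary of the face $0$ is connected, so it contains $|S|-1$ bridges joining the letters of $S$. It also contains the root. These $|S|$ edges are legs attached to the boundaries of the faces $F'(u')$, and they are not erased. Only the other legs attached to these boundaries can contribute $y_0$. Therefore the degree of the term in $y_0$ is at most
$$
\sum_{u'\in S}\bigl(\text{number of legs on }\partial F'(u')\bigr)-|S|\ \le\ \sum_{a=1}^n\bigl(N(u'_a)-1\bigr)\ \le\ M.
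$$
If the term contributes to~\eqref{monomial}, equality holds throughout. Since $N\ge2$, the set $S$ then contains all the letters, and by property 3) each $F'(u')$ is the distinguished face $F$. So the bounded faces fill $n$ disjoint discs, one for each letter. Moreover, all the erased legs on the boundaries of the discs contribute $y_0$.

The remaining legs of a letter of type $m$ give the factor $\pm(y_f-y_{f'})^m$, where $f$ and $f'$ are two faces in its disc. Hence every disc contains at least one of the faces $1,\dots,n$, and therefore exactly one. So the term is an $n$-garland. We also see that the letter containing the face $a$ has type $m_a$, and thus equals $u_a$.

{\it The value of $\Omega$ on $Z$.} By Propositions~\ref{p54} and~\ref{p62}, $\langle\Omega,Z\rangle$ equals $\pm c_w$ times the signed number of arrangements of $w$ with the monomial~\eqref{monomial}. In such an arrangement, the $N(u_a)$ legs of $u_a$ on the boundary of $F$ all point into $F$, and one of them is the root. The other $m_a$ legs all point into the face numbered $a$. There are $N(u_a)$ choices of the root, two choices of the face $a$, and two planar structures on the core.

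All these positions have the same sign. Indeed, changing the face $a$ reverses the cyclic order at $m_a$ vertices, and $m_a$ is even. Passing to the mirror image reverses it at all the inner vertices. Their number is even, because the core has an even number of vertices and $N(u_a)+m_a$ is even. Finally, the remaining faces are numbered arbitrarily. Thus
$$
\langle\Omega,Z\rangle=\pm\,c_w\,(g-n)!\prod_{a=1}^n4N(u_a)\ne0,
$$
and $\lambda$ is not a boundary. \nbox

\medskip

\noindent{\bf Proof of Theorem~\ref{tA}:} The letter $x_a$ is good of type $2a$. Apply Theorem~\ref{t73} and Proposition~\ref{p21}. \nbox

\medskip

\noindent{\bf Proof of Theorem~\ref{tC}:} (i) By Example~\ref{exgood} there is a good letter $z$ of type 6 in every complexity $\ge20$. Take it of complexity $i-9k-6r$. The letters $x_1$ and $x_2$ have types 2 and 4 and complexities 9 and 15. Consider the brackets
$$
[u_1,[u_2,\dots,[u_k,z]\dots]],
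$$
where $r$ of the $u_a$ are equal to $x_2$ and the others to $x_1$. These $\binom kr$ brackets have complexity $i$ and lie on the $k$-th line. They are linearly independent in the free Lie algebra, since $u_1\dots u_kz$ is the only word ending in $z$ in the expansion of such a bracket. By Theorem~\ref{t73} they are independent in $\HH$.

(ii) Write $n=(d-3)i+k$ with $0\le k\le d-4$. If $n\ge(9d-16)(d-3)$, then $i\ge9d-16\ge9k+20$. So (i) with $r=0$ and Statement~\ref{st1} give a non-zero class in $\pi_n(Emb)\otimes\Q$.

For large $n$ take instead the greatest $k$ such that $n=(d-3)i+k$ with $i\ge12k+20$. Then $k=n/(12d-35)+O(1)$. By (i) with $r=[k/2]$ the rank is at least $2^k/(k+1)$, which exceeds $2^{\,n/(12d)}$ for large $n$. \nbox

\section{Growth in a fixed loop order}\label{s8}
We now prove Theorem~\ref{tB}(ii). Put $n=k+1$. Let $G_1,\dots,G_{n-1}$ be circles. Let $G_n$ be a core of loop order $g-k\ge1$: a circle, a theta graph, a tetrahedron or a prism. Draw these cores side by side in the plane. Give the number $0$ to the unbounded face, and number the other faces by $1,\dots,g$ so that the face $a$ lies in $G_a$ for $a\le n$. We call this the {\it standard drawing}.

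In each core choose a spanning tree, and direct the edges not in the tree. A circle counts as one such edge. Altogether this gives $g$ directed edges $e_1,\dots,e_g$. Attach $m_r$ legs on the left side of $e_r$, and orient the resulting letters by the drawing. Let $u_a(\alpha)$ be the sum of all the letters with core $G_a$ obtained in this way, taken with the coefficients $\prod\alpha_r^{m_r}/m_r!$. The product is over the edges $e_r$ of $G_a$. Put
$$
\lambda(\alpha)=[u_1(\alpha),[u_2(\alpha),\dots,u_n(\alpha)]\dots].
$$
This is a power series in $\alpha=(\alpha_1,\dots,\alpha_g)$. Its coefficients are cycles of loop order $g$ on the $k$-th line. In this section we set $y_0=0$ and $y=(y_1,\dots,y_g)$.

For a drawing of the cores with numbered faces, define a $g\times g$ matrix $A$ by
\begin{equation}\label{matrix}
\langle A\alpha,y\rangle=\sum_{r=1}^g\alpha_r\bigl(y_{{\rm left}(e_r)}-y_{{\rm right}(e_r)}\bigr).
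\end{equation}
The edges dual to $e_1,\dots,e_g$ form a directed spanning tree on the set of faces, which we call the {\it dual tree}. The matrix $A$ is its reduced incidence matrix. So $\det A=\pm1$, and $A$ determines the dual tree with all its labels. Let $A_0$ be the matrix of the standard drawing.

\begin{lemma}\label{l81}
There is a finite expansion
$$
\rho\lambda(\alpha)=\sum_AZ_A(\alpha)\,e^{\langle A\alpha,y\rangle},
$$
where the $A$ are integer matrices of determinant $0$ or $\pm1$, and each $Z_A$ is a polynomial in $\alpha$ whose coefficients are cycles in $X_g$. \nbox
\end{lemma}

\noindent{\bf Proof:} In each term of $\rho\lambda(\alpha)$ exactly $n$ legs of the letters are not erased, namely the bridges and the root. A term is zero if a bridge is glued to the inner end of a leg that has to be erased. So there are only finitely many possibilities for the plane graph together with its decomposition into cores, bridges and the root. Fix one of them.

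Suppose $t$ legs on $e_r$ are not erased. A bridge, like the root, has the same face on both sides. Hence all the erased legs on $e_r$ contribute the same factor $\zeta=y_{{\rm left}(e_r)}-y_{{\rm right}(e_r)}$. Summing over their number and their places, we get
$$
\sum_m\frac{\alpha_r^m}{m!}\binom mt\zeta^{m-t}=\frac{\alpha_r^t}{t!}\,e^{\alpha_r\zeta}.
$$
The product over $r$ has the required form, with the matrix~\eqref{matrix}. If $t=0$ for all the edges of $G_n$, we must subtract the term in which $G_n$ has no legs. That term has the same form, with a singular matrix.

The exponentials with different $A$ are linearly independent over the polynomials in $\alpha$. So Lemma~\ref{l42} gives $\partial Z_A=0$. \nbox

\medskip

Put $q_A(\alpha)=\langle\Omega,Z_A(\alpha)\rangle$.

\begin{lemma}\label{l82}
$q_{A_0}\ne0$ and $q_{-A_0}=(-1)^nq_{A_0}$. \nbox
\end{lemma}

\noindent{\bf Proof:} Consider a term with the matrix $\pm A_0$. Up to the directions of the edges, its dual tree is that of the standard drawing. Let $G_a$ be a circle. In the dual tree, $a$ is a leaf joined to $0$ by the edge dual to $G_a$. So one side of $G_a$ consists of the single face $a$, and on the other side it borders the face $0$. The faces $0,n,n+1,\dots,g$ therefore correspond to the faces of $G_n$. The circles $G_1,\dots,G_{n-1}$ and the root all lie in the face of $G_n$ that corresponds to $0$. Hence the term is an $n$-garland, and Proposition~\ref{p54} applies to $Z_{\pm A_0}$.

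A directed tree with numbered edges has no non-trivial automorphisms. If it has at least two edges, it is not isomorphic to its reverse. So the matrix $A_0$ forces all the cores to have their standard planar structures and numbering, with the circles directed as in the standard drawing. The matrix $-A_0$ forces the mirror images of all of them.

Now use Proposition~\ref{p62}. The face $a$ lies in $G_a$, so only the word $u_1\dots u_n$ contributes, and its coefficient is 1. It remains to choose the root of each letter. It must be attached to an edge $e_r$ bordering the face $0$, and it must point into this face. This choice contributes $\alpha_r$ if the face $0$ is on the left of $e_r$, and $-\alpha_r$ if it is on the right. Thus
$$
q_{A_0}=\pm\,l_1(\alpha)\cdots l_n(\alpha),\qquad l_a=\sum\pm\alpha_r,
$$
where the sum is over the edges $e_r$ of $G_a$ that border the face $0$. Such edges exist, because the outer boundary of $G_a$ is not contained in a tree. So $l_a\ne0$.

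The mirror image reverses the cyclic order at the vertices of each core, and their number is even. It also exchanges the two sides of each $e_r$. So it replaces each $l_a$ by $-l_a$. \nbox

\medskip

\noindent{\bf Proof of Theorem~\ref{tB}(ii):} If $\Gamma$ has $s$ legs, then $\rho\Gamma$ is homogeneous of degree $s-1$ in $y$. So a homogeneous polynomial $f$ of degree $s-1$ in $g$ variables defines a linear function on $\HH^k_{g,s}$:
$$
x\longmapsto f(\partial/\partial y)\,\langle\Omega,\rho x\rangle.
$$
By Lemma~\ref{l81}, the generating function of its values on the coefficients of $\lambda(\alpha)$ with $s$ legs is
$$
(Tf)(\alpha)=\sum_Aq_A(\alpha)f(A\alpha).
$$
Consequently $\dim\HH^k_{g,s}$ is at least the rank of $T$ on the polynomials of degree $s-1$.

Let $s\equiv k\pmod2$. Then $n+s-1$ is even. By Lemma~\ref{l82} the terms of $A_0$ and $-A_0$ add up to $2q_{A_0}(\alpha)f(A_0\alpha)$. No other matrix in the sum is a non-zero multiple of $A_0$, since all the determinants are $0$ or $\pm1$. By Lemma~\ref{lA} the rank of $T$ is at least $cs^{g-1}$ for large $s$. \nbox

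\begin{remark}
{\rm Up to a change of grading, the same complex of hairy graphs computes the rational homotopy of the space of long embeddings $\R^m\hookrightarrow\R^d$ modulo immersions, for every odd $m\le d-4$, see~\cite{AT,FTW}. So Theorems~\ref{tB} and~\ref{t73} apply to these spaces too.} \nbox
\end{remark}

\appendix
\part*{Appendix}

\section{A rank estimate}
\begin{lemma}\label{lA}
Let $A_0,A_1,\dots,A_p$ be real $g\times g$ matrices, and let $q_0,\dots,q_p$ be polynomials on $\R^g$. Suppose that $A_0$ is invertible, that $q_0\ne0$, and that none of $A_1,\dots,A_p$ is a non-zero multiple of $A_0$. Then there is $c>0$ such that, for all large $N$, the operator
$$
(Tf)(\alpha)=\sum_{j=0}^pq_j(\alpha)f(A_j\alpha)
$$
has rank at least $cN^{g-1}$ on the homogeneous polynomials of degree $N$. \nbox
\end{lemma}

\noindent{\bf Proof:} For a generic $\alpha_0$ we have $q_0(\alpha_0)\ne0$, and $A_0\alpha_0$ is not a multiple of any $A_j\alpha_0$ with $j\ge1$. Taking a product of linear forms, we find a homogeneous polynomial $u$ of positive degree such that $u(A_0\alpha_0)=1$ and $u(A_j\alpha_0)=0$ for $j\ge1$. Choose a closed ball $U$ around $\alpha_0$ on which
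$$
|q_0|\ge c_0>0,\qquad |u\circ A_0|\ge\tfrac12,\qquad |u\circ A_j|\le\tfrac14\quad(j\ge1).
$$
Put $\|h\|=\sup_{A_0U}|h|$. There is $K\ge1$ such that $\sup_{A_jU}|h|\le K^r\|h\|$ for all $j$ and all polynomials $h$ of degree $r$. This follows from Chebyshev's bound for the growth of a polynomial outside an interval, applied on the lines through $A_0\alpha_0$. Hence, for $h$ homogeneous of degree $r$,
$$
\sup_U|T(u^th)|\ \ge\ \bigl(c_0\,2^{-t}-c_1\,4^{-t}K^r\bigr)\,\|h\|,
$$
where $c_1$ does not depend on $t$, $r$ or $h$.

Fix a small $\varepsilon>0$ and write $N=t\deg u+r$ with $|r-\varepsilon N|\le\deg u$. If $\varepsilon$ is small enough, then $2^{-t}K^r\to0$ as $N\to\infty$. So for large $N$ the operator $T$ is injective on the polynomials $u^th$. They form a space of dimension $\binom{r+g-1}{g-1}\ge cN^{g-1}$. \nbox

\end{document}
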